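\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dinf}{D_{\mathrm{inf}}}
\newcommand{\lmax}{L_{\max}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\title{Exact Regret Bound of a Differentially Private Bandit Algorithm\\
for the Semi-bounded Support Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
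We study stochastic multiarmed bandits under pure differential privacy.
The optimal coefficient of the logarithmic regret has been identified for
Bernoulli rewards, where it can be approached within any factor larger than one.
We determine it for arbitrary reward distributions that are bounded from above
and have a finite mean, and we give a single policy that attains it with a
finite-time bound.
The key is a one-dimensional dual form of the private divergence, which is the
nonprivate dual form with the rewards truncated from below.
The same method gives the exact regret for exponential families and for compact
convex models.
It also gives the exact sample complexity of private best-arm identification,
where a constant gap remained even for Bernoulli rewards.
\end{abstract}

\section{Introduction}\label{sec-intro}
A gambler who faces $K$ arms pulls one of them in each round and sees only the
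reward of that arm.
In the stochastic setting the rewards of arm $i$ are independent draws from an
unknown distribution $F_i$, which has mean $\mu_i$ and belongs to a known model
$\cF$.
Let $\mu^*=\max_i\mu_i$ and let $T_i(n)$ count the pulls of arm $i$ up to round $n$.
The regret of a policy is
\[
\sum_{i:\mu_i<\mu^*}(\mu^*-\mu_i)\,\E[T_i(n)],
\]
so the task is to keep $\E[T_i(n)]$ small for every suboptimal arm.

Without further constraints this problem is well understood.
Lai and Robbins \cite{lai} and Burnetas and Katehakis \cite{burnetas} showed that a
consistent policy needs $(1-o(1))\log n/\dinf(F_i,\mu^*)$ pulls of arm $i$, where
$\dinf(F,\mu)$ is the infimum of the Kullback--Leibler divergence $D(F\Vert G)$ over
the members $G$ of $\cF$ with mean above $\mu$.
Honda and Takemura attained this bound for rewards in $[0,1]$ \cite{ht10}.
They then gave a finite-time analysis for rewards in $(-\infty,1]$ with a moment
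generating function \cite{ht12}, based on the dual form
\begin{equation}\label{dual-np}
\dinf(F,\mu)=\max_{0\le\nu\le\frac1{1-\mu}}\E_F[\log(1-(X-\mu)\nu)].
\end{equation}
This form replaces a question about empirical distributions by a question about a
one-parameter family of sample means.
Other nonparametric models are treated in \cite{ajk,panda,evalues}.

In applications such as clinical trials each reward belongs to a person, and the
later choices of the gambler can reveal it.
Mishra and Thakurta \cite{mishra} therefore required the sequence of pulled arms to
be $\ep$-differentially private \cite{dwork}.
Shariff and Sheffet \cite{shariff} proved that this costs regret of order
$K\ep^{-1}\log n$.
Policies with the optimal order of regret were given in \cite{sajed,azize22,hu}
for bounded rewards and in \cite{tao} for heavy-tailed ones.
These results leave constant factors open and depend on the arms only through gaps
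and moment bounds.

The closest work is that of Azize, Wu, Honda, Orabona, Ito and Basu \cite{azize25}.
They found a lower bound in which $D(F\Vert G)$ is replaced by
\begin{equation}\label{def-d}
d_\ep(F,G)=\inf_H\{\ep\,\TV(F,H)+D(H\Vert G)\},
\end{equation}
where $\TV$ is the total variation distance.
For Bernoulli rewards they matched it within any prescribed factor $\alpha>1$.
For best-arm identification with Bernoulli rewards, Jourdan and Azize \cite{jourdan}
proved the analogous lower bound and matched it within a factor smaller than $8$,
improving on \cite{azize23}.
Both upper bounds release noisy sums of rewards, and a sum is a sufficient statistic
in the Bernoulli model.
To our knowledge it has remained open whether the bound given by \eqref{def-d} is
attainable for general bounded rewards, or for Gaussian ones.

\medskip\noindent{\bf Our Contribution.}
We answer this question affirmatively.
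We first compute the private counterpart $D_\ep(F,\mu)$ of $\dinf(F,\mu)$ for the
model of all distributions on $(-\infty,1]$ with a finite mean.
It has a one-dimensional dual form, and it is unchanged if the gambler also knows a
lower bound on the rewards.

We next give an $\ep$-private policy, which does not need the horizon, such that
\[
\lim_{n\to\infty}\frac{\E[T_i(n)]}{\log n}=\frac1{D_\ep(F_i,\mu^*)}
\]
for every suboptimal arm whenever $\mu^*<1$.
This follows from a finite-time bound.
It removes the factor $\alpha$ for Bernoulli arms, and for other arms it can improve
on the Bernoulli constant by an unbounded factor.
We prove the same exact optimality for one-parameter exponential families and for
compact convex models.
Finally we determine the asymptotic sample complexity of private best-arm
identification for all rewards in $[0,1]$, which closes the gap left in \cite{jourdan}.

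\medskip\noindent{\bf Technical Approach.}
One reward can move the empirical version of \eqref{dual-np} by a large amount, so
this index cannot be released as it is.
Moreover, it is needed at an unknown value of $\mu$ and at many times.
Dividing $\ep$ among several releases is not an option, because $\ep$ enters the
leading coefficient.

Both problems are solved by the formula
\begin{equation}\label{dual-p}
D_\ep(F,\mu)=\sup_{\beta\ge0}\Big\{\E_F\big[\min\{\log(1+\beta(1-X)),\,\ep\}\big]
-\log(1+\beta(1-\mu))\Big\}.
\end{equation}
Without the minimum this is \eqref{dual-np} in another parametrization.
The minimum raises every reward to at least $1-(\e^\ep-1)/\beta$.
This is the truncation by which \cite{ht12} passes from bounded to semi-bounded
supports, but here privacy dictates its level.
The function under the expectation takes values in $[0,\ep]$ and does not involve
$\mu$.
Hence, for a batch of rewards, we can release its sums at all points of a grid of
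$\beta$ at once, with noise of density proportional to $\e^{-\Vert z\Vert_\infty}$.
This noise has the exponential tail that the lower bound allows.
Its additive cost is nearly linear in the size of the grid, which is small because
the dual variable is a scalar.

Several ingredients come from earlier work.
From \cite{ht12} we take the grid on the dual variable, the damping of the index by a
factor below one, and the use of an inverse moment for lower deviations.
Clamped likelihood ratios go back to Huber \cite{huber}.
They were used for private tests between two distributions in \cite{canonne}, and
private e-values are studied in \cite{csillag,jacobsen}.
The noise is that of \cite{hardt,steinke}.
Accumulating noisy batches without discarding old ones follows \cite{azize25}, and
the form of the index follows \cite{cappe,ajk}.
The lower bounds are in essence those of \cite{azize25,jourdan}; we prove them in the
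generality that we need.

\medskip\noindent{\bf Paper Outline.}
Sect.\,\ref{sec-prelim} fixes the notation and describes the policy, and
Sect.\,\ref{sec-main} states the results.
We derive \eqref{dual-p} in Sect.\,\ref{sec-dual} and bound the deviations of the
private index in Sect.\,\ref{sec-ldp}.
Sect.\,\ref{sec-conclusion} lists what remains open.
Appendix \ref{app-lower} contains the change of measure behind the lower bounds, and
Appendices \ref{app-regret}--\ref{app-bai} complete the proofs of the main theorems.

\section{Preliminaries}\label{sec-prelim}
For a closed set $\cX\subset\bbR$ let $\cA(\cX)$ be the family of distributions on
$\cX$ with a finite mean.
We abbreviate $\cA=\cA((-\infty,1])$ and $\cA_0=\cA([0,1])$.
The mean of $F$ is $\E(F)$, the point mass at $x$ is $\delta_x$, and
$\TV(F,H)=\sup_A|F(A)-H(A)|$.
The infimum in \eqref{def-d} ranges over all distributions $H$.
For a model $\cF\subset\cA(\cX)$ we put $\bar\mu=\sup_{G\in\cF}\E(G)$ and
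\[
D_\ep(F,\mu;\cF)=\inf\{d_\ep(F,G):G\in\cF,\ \E(G)>\mu\}.
\]

Fix $\ep\in(0,\infty)$.
For $r\in\cX^n$ let $\pi(a\mid r)$ be the probability that a policy pulls the arms
$a=(a_1,\dots,a_n)$ when it is handed the reward $r_t$ in round $t$.
The policy is \emph{$\ep$-private} if
\begin{equation}\label{def-dp}
\pi(a\mid r)\le\e^\ep\,\pi(a\mid r')
\end{equation}
for all $n$ and $a$ and all $r,r'\in\cX^n$ that differ in one coordinate.
This is the $\ep$-global differential privacy of \cite{azize22,azize25}.
A policy is \emph{consistent} on $\cF$ if $\E[T_i(n)]=o(n^c)$ for all $c>0$, all
instances in $\cF^K$ and all suboptimal arms $i$.
We quote the best earlier result for comparison only.

\begin{proposition}[\cite{azize25}]\label{prop-known}
For every $\alpha>1$ there is an $\ep$-private policy for Bernoulli arms whose regret
is at most $(\alpha+o(1))\sum_{i:\mu_i<\mu^*}(\mu^*-\mu_i)\log n/d_\ep(F_i,F^*)$,
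where $F^*$ is the Bernoulli distribution with mean $\mu^*\in(0,1)$.
\end{proposition}

A \emph{test} for $\cF$ is a measurable function $g:\cX\to[0,\ep]$ together with a
nonincreasing, left-continuous function $\psi_g$ on $(-\infty,\bar\mu)$ such that
\begin{equation}\label{def-test}
\log\E_G[\e^{g(X)}]\le\psi_g(\mu)\qquad\text{for all $G\in\cF$ with $\E(G)\ge\mu$}.
\end{equation}
Our policy, Algorithm \ref{alg}, takes finite lists $\cG_1,\cG_2,\dots$ of tests as
its input.
With $M_k=|\cG_k|$ it uses the constants
\[
s_k=\lceil\e^{\sqrt k}\rceil,\qquad t_k=s_1+\dots+s_k,\qquad
\theta_k=\frac k{k+1},\qquad p_k=M_k\log(k+1)+\log(2M_k),
\]
and $t_0=0$.
The $k$-th batch of an arm consists of $s_k$ pulls.
Since $s_{k+1}/s_k\to1$ we have $s_{k+1}/t_k\to0$.
Thus for every $\eta>0$ there is a constant $C_\eta$ with
\begin{equation}\label{overshoot}
t_{k+1}\le(1+\eta)t_k+C_\eta\qquad(k\ge0).
\end{equation}

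\begin{algorithm}[t]
\caption{Private policy with tests $\cG_1,\cG_2,\dots$}\label{alg}
{\bf Initialization:} $k_j:=0$ and $\La_{j,0}(\cdot):=0$ for every arm $j$.\\
{\bf Loop:} let $m$ be the number of the next round.
\begin{enumerate}
\item Put $U_j:=\sup\{\mu<\bar\mu:\La_{j,k_j}(\mu)\le\log m\}$, with
$\sup\emptyset=-\infty$. Let $i$ be the first arm that maximizes $U_j$, and put
$k:=k_i+1$.
\item Pull arm $i$ for $s_k$ rounds and receive $X_1,\dots,X_{s_k}$.
Draw $Z\in\bbR^{\cG_k}$ with density proportional to $\e^{-\Vert z\Vert_\infty}$ and
release
\[
S_{i,k}(g):=\textstyle\sum_{t=1}^{s_k}g(X_t)+Z(g)\qquad(g\in\cG_k).
\]
\item Put $k_i:=k$ and $\La_{i,k}:=\La_{i,k-1}+\ell_{i,k}$, where
\[
\ell_{i,k}(\mu):=\theta_k\max_{g\in\cG_k}\{S_{i,k}(g)-s_k\psi_g(\mu)\}-p_k .
\]
\end{enumerate}
\end{algorithm}

As usual we regard the rewards and the noise of each batch of each arm as drawn in
advance, so that $\La_{i,k}$ is defined for all $i$ and $k$.

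For the model $\cA$ we use, for $\beta\ge0$,
\[
g_\beta(x)=\min\{\log(1+\beta(1-x)),\ep\},\qquad
\psi_\beta(\mu)=\log(1+\beta(1-\mu)).
\]
They satisfy \eqref{def-test} for all $\mu\le1$, because
$\e^{g_\beta(x)}\le1+\beta(1-x)$.
Our lists are
\begin{equation}\label{grid}
\cG_k=(g_\beta)_{\beta\in\cB_k},\qquad
\cB_k=\{0\}\cup\{\e^{j/\sqrt k}:j\in\mathbb Z,\ |j|\le2k\},\qquad M_k=4k+2 .
\end{equation}
The policy then releases $O(\log^4n)$ numbers per arm in $n$ rounds.
Finally we define
\[
L(\beta;F,\mu)=\E_F[g_\beta(X)]-\psi_\beta(\mu),\qquad
\lmax(F,\mu)=\sup_{\beta\ge0}L(\beta;F,\mu).
\]

\section{Main Results}\label{sec-main}
Theorem \ref{thm-dual} identifies the private divergence.
Theorem \ref{thm-lower} shows that it bounds the regret from below, and
Theorem \ref{thm-upper} shows that Algorithm \ref{alg} attains this bound.

\begin{theorem}\label{thm-dual}
Let $\cX\subset(-\infty,1]$ be a closed set containing $1$, and let
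$F\in\cA(\cX)$ and $\mu<1$.
{\rm(i)} $D_\ep(F,\mu;\cA(\cX))=\lmax(F,\mu)$.
{\rm(ii)} If $\E(F)<\mu$, this value is positive and the supremum defining it is
attained at some $\beta^*\in(0,\infty)$.
\end{theorem}

The right side of (i) does not involve $\cX$, so we write $D_\ep(F,\mu)$ for it.
In particular, a Bernoulli arm is exactly as hard in $\cA$ as in the Bernoulli model
$\cA(\{0,1\})$.

\begin{theorem}\label{thm-lower}
Let a policy be $\ep$-private and consistent on a model $\cF$.
For every instance with $\mu^*<\bar\mu$ and every suboptimal arm $i$,
\[
\liminf_{n\to\infty}\frac{\E[T_i(n)]}{\log n}\ge\frac1{D_\ep(F_i,\mu^*;\cF)}.
\]
\end{theorem}

\begin{theorem}\label{thm-upper}
Algorithm \ref{alg} with the lists \eqref{grid} is $\ep$-private and consistent on
$\cA$.
Let $(F_1,\dots,F_K)\in\cA^K$ and $\mu_i<\mu^*<1$.
Put $D_i=D_\ep(F_i,\mu^*)$ and $B_i=\max\{\beta^*,1/\beta^*\}$, where $\beta^*$
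maximizes $L(\cdot;F_i,\mu^*)$.
Then for all $\eta\in(0,1)$ and $n\ge1$,
\[
\E[T_i(n)]\le\frac{(1+\eta)\log n+C\log^5(2+1/D_i)}{D_i}+CB_i,
\]
where $C$ depends only on $\eta$ and on an upper bound for $\ep$.
Consequently $\E[T_i(n)]/\log n\to1/D_i$.
\end{theorem}

The policy does not depend on $\eta$, and the bound does not depend on $K$.
For rewards in $[0,1]$ we have $g_\beta\le\beta$, hence $\beta^*\ge D_i$.
We also have $\psi_{\beta^*}(\mu^*)\le\ep$.
For $\ep\le1$ this gives $B_i\le1/D_i+2/(1-\mu^*)$.
Moreover, with $\Delta=\mu^*-\mu_i$, one of the two steps in \eqref{def-d} must move
the mean by $\Delta/2$, so Pinsker's inequality gives
$D_i\ge\min\{\Delta^2,\ep\Delta\}/2$.
Thus the leading term is never of larger order than in the earlier gap-dependent
bounds.

\begin{remark}\rm
It can be much smaller.
If $F=\delta_{\mu-\Delta}$, the best $\beta$ makes the two terms of the minimum in
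$g_\beta$ equal, and
\[
D_\ep(F,\mu)=-\log\Big(1-\frac{(1-\e^{-\ep})\Delta}{1-\mu+\Delta}\Big).
\]
For fixed $\ep$ and $\mu\in(0,1)$ this is of order $\Delta$ as $\Delta\to0$.
Rounding the rewards at random to $\{0,1\}$ and applying
Prop.\,\ref{prop-known} gives a divergence of order $\Delta^2$.
\end{remark}

Other models only need other tests.

\begin{theorem}\label{thm-general}
Let $\cF$ be one of the following:
\begin{itemize}
\item[\rm(a)] a one-parameter natural exponential family with an open parameter
interval;
\item[\rm(b)] a convex, weakly compact set of distributions on $\bbR$ on which the
mean is finite and continuous.
\end{itemize}
Then there are lists of tests for which Algorithm \ref{alg} is $\ep$-private and
consistent and, whenever $\mu_i<\mu^*<\bar\mu$,
\[
\lim_{n\to\infty}\frac{\E[T_i(n)]}{\log n}=\frac1{D_\ep(F_i,\mu^*;\cF)}<\infty .
\]
\end{theorem}

Case (a) includes Gaussian rewards with known variance and Poisson rewards.
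Case (b) includes the heavy-tailed models $\{G:\E_G|X|^q\le v\}$ with $q>1$.

Our last result concerns best-arm identification in $\cA_0$, whose nonprivate version
is solved in \cite{gk,ajg}.
A strategy now pulls arms until a stopping time $\tau$ and then recommends an arm.
Stopping and recommending count as choices in \eqref{def-dp}.
The strategy is \emph{$\delta$-correct} if, on each instance with a unique optimal
arm, it stops with a wrong recommendation with probability at most $\delta$.
Let $b$ be the optimal arm and let $\bar F$ be the law of $1-X$ under $F$.
For $x\in[0,1]$ and $w\in[0,\infty)^K$ put
\begin{gather*}
L_a^+(x)=\lmax(F_a,x),\qquad L_a^-(x)=\lmax(\bar F_a,1-x),\\
\Gamma(w)=\min_{a\ne b}\min_{x\in[0,1]}\{w_aL_a^+(x)+w_bL_b^-(x)\},
\end{gather*}
and let $\Gamma^*$ be the maximum of $\Gamma$ on the probability simplex.

\begin{theorem}\label{thm-bai}
On every instance in $\cA_0^K$ with a unique optimal arm we have $\Gamma^*>0$, and
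any family of $\ep$-private $\delta$-correct strategies satisfies
\[
\liminf_{\delta\to0}\frac{\E[\tau]}{\log(1/\delta)}\ge\frac1{\Gamma^*}.
\]
There is such a family for which $\E[\tau]/\log(1/\delta)\to1/\Gamma^*$ on all these
instances.
\end{theorem}

For a Bernoulli instance the proof of the lower bound uses only Bernoulli
alternatives, so the theorem is exact within the Bernoulli model as well.

\section{Properties of $D_\ep$ in the Semi-bounded Support Model}\label{sec-dual}
We begin with the easy half of the duality.
Let $g$ take values in $[0,\ep]$.
For every $H$ we have $\E_F[g]\le\E_H[g]+\ep\TV(F,H)$, and the Gibbs variational
inequality gives $\E_H[g]\le D(H\Vert G)+\log\E_G[\e^g]$.
Therefore
\begin{equation}\label{weak}
\E_F[g]-\log\E_G[\e^g]\le d_\ep(F,G).
\end{equation}

For the other half we return to the variable of \eqref{dual-np}.
Fix $\mu<1$ and put
\[
y=\frac{1-x}{1-\mu}\ge0,\qquad
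\la=\frac{\beta(1-\mu)}{1+\beta(1-\mu)}\in[0,1).
\]
Then
\begin{equation}\label{phi}
g_\beta(x)-\psi_\beta(\mu)=\varphi(\la,y)
:=\min\{\log(1-\la+\la y),\ \ep+\log(1-\la)\}.
\end{equation}
This function is concave in $\la$, vanishes at $\la=0$, and lies between
$\log(1-\la)$ and $\ep+\log(1-\la)$.
We write $Y=(1-X)/(1-\mu)$ and $f(\la)=\E_F[\varphi(\la,Y)]$.

\begin{lemma}\label{lem-saddle}
Let $F\in\cA$ and $\E(F)<\mu<1$.
Then $f$ has a positive maximum, attained in $(0,1)$.
For every maximizer $\la^*$ there is a distribution $G\ll F+\delta_1$ such that
\[
\E(G)=\mu,\qquad d_\ep(F,G)\le f(\la^*),\qquad
\E_F[\e^{-\varphi(\la^*,Y)}]\le1 .
\]
\end{lemma}

\begin{proof}
The function $f$ is continuous and concave on $[0,1)$ and tends to $-\infty$ at $1$.
By monotone convergence $f(\la)/\la\to\E_F[Y]-1>0$ as $\la\downarrow0$.
This proves the first claim.

Put $h(y)=1-\la^*+\la^*y$ and $q(y)=(y-1)/h(y)$.
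Let $c=(1-\la^*)(\e^\ep-1)/\la^*$, the value of $y$ at which the two terms of
\eqref{phi} agree.
The derivative of $\varphi(\cdot,y)$ at $\la^*$ is $q(y)$ for $y<c$ and $q(0)$ for
$y>c$.
For $y=c$ the left derivative is $q(c)$ and the right derivative is $q(0)$.
Since $\varphi$ is concave in $\la$ and uniformly bounded near $\la^*$, one-sided
derivatives can be taken under the expectation.
Optimality of $\la^*$ therefore gives
\[
\E_F\big[q(Y)1_{Y<c}+q(0)1_{Y\ge c}\big]\le0\le
\E_F\big[q(Y)1_{Y\le c}+q(0)1_{Y>c}\big].
\]
Form $H$ from $F$ by moving all the mass of $\{Y>c\}$, and a fraction of the mass of
$\{Y=c\}$, to the point $x=1$, where $y=0$.
By the last display the fraction can be chosen so that $\E_H[q(Y)]=0$.

As $1/h=1-\la^*q$, we get $\E_H[1/h(Y)]=1$.
Hence $\rd G=\rd H/h(Y)$ is a probability distribution.
It satisfies $\E_G[Y-1]=\E_H[q(Y)]=0$, that is, $\E(G)=\mu$.

The moved mass equals $\TV(F,H)$.
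On the moved part $\varphi(\la^*,y)=\ep+\log h(0)$, and on the rest
$\varphi(\la^*,y)=\log h(y)$.
It follows that
\[
f(\la^*)=\ep\TV(F,H)+\E_H[\log h(Y)]=\ep\TV(F,H)+D(H\Vert G)\ge d_\ep(F,G).
\]
The same comparison gives $\E_F[\e^{-\varphi(\la^*,Y)}]\le\E_H[1/h(Y)]=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dual}]
Part (ii) is contained in Lemma \ref{lem-saddle}.
In (i), the inequality $\lmax\le D_\ep$ follows from \eqref{weak} and
\eqref{def-test}.

For the converse, there is $G\in\cA(\cX)$ with $\E(G)\ge\mu$ and
$d_\ep(F,G)\le\lmax(F,\mu)$.
Indeed, we take $G=F$ if $\E(F)\ge\mu$, and use Lemma \ref{lem-saddle} otherwise.
For $\rho\in(0,1)$ the mixture $G_\rho=(1-\rho)G+\rho\delta_1$ belongs to $\cA(\cX)$
and has mean above $\mu$.
Since $D(H\Vert G_\rho)\le D(H\Vert G)-\log(1-\rho)$ for all $H$, letting
$\rho\downarrow0$ proves (i).
\end{proof}

The inverse moment in Lemma \ref{lem-saddle} controls the lower tail on the scale of
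the divergence itself.

\begin{lemma}\label{lem-mgf}
Let $\E(F)<\mu<1$, $D=D_\ep(F,\mu)$, $0\le\beta\le\beta^*$ and
$\phi=g_\beta(X)-\psi_\beta(\mu)$.
If $0\le u\le1/(1+\ep/2)$, then
\[
\log\E_F[\e^{-u\phi}]\le-u\big(1-(1+\ep/2)u\big)\frac\beta{\beta^*}D .
\]
\end{lemma}

\begin{proof}
Let $\la\le\la^*$ correspond to $\beta\le\beta^*$.
Concavity of $f$ gives $\E_F[\phi]\ge(\la/\la^*)D\ge(\beta/\beta^*)D$.
The function $\la\mapsto\E_F[\e^{-\varphi(\la,Y)}]$ is convex and is at most one at
$0$ and at $\la^*$, so $\E_F[\e^{-\phi}]\le1$.
With $\chi(v)=\e^{-v}-1+v$ this reads $\E_F[\chi(\phi)]\le\E_F[\phi]$.

For $v\le\ep$ and $u\in[0,1]$ we have $\chi(uv)\le(1+\ep/2)u^2\chi(v)$.
For $v\le0$ this is seen term by term in the power series.
For $v\ge0$ it follows from $\chi(uv)\le u^2v^2/2$ and $\chi(v)\ge v^2/(2+v)$.
Since $\phi\le\ep$, we obtain
\[
\E_F[\e^{-u\phi}]=1-u\E_F[\phi]+\E_F[\chi(u\phi)]
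\le1-u\big(1-(1+\ep/2)u\big)\E_F[\phi],
\]
and the lemma follows from $\log(1+v)\le v$.
\end{proof}

\section{Large Deviation Probabilities for the Private Index}\label{sec-ldp}
In this section we fix one arm, with distribution $F$, and drop its subscript.
The ball of radius $v$ for $\Vert\cdot\Vert_\infty$ in $\bbR^M$ has volume $(2v)^M$.
Hence the norm of the noise $Z_k$ of batch $k$ has the Gamma distribution with shape
$M_k$, and
\begin{equation}\label{noise}
\E[\e^{u\Vert Z_k\Vert_\infty}]=(1-u)^{-M_k}\qquad(0\le u<1).
\end{equation}
The next two theorems bound the index from above when $\mu$ is at most the mean, and
from below when $\mu$ exceeds it.

\begin{theorem}\label{thm-up}
For any lists of tests for $\cF$, any $F\in\cF$ and any $\mu\le\E(F)$ at which the
tests are defined,
\[
\E\Big[\sum_{k\ge0}\e^{\La_k(\mu)}\Big]\le2 .
\]
\end{theorem}

\begin{theorem}\label{thm-down}
Use the lists \eqref{grid}, and let $F\in\cA$ with $\E(F)<\mu<1$.
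Put $D=D_\ep(F,\mu)$ and $B=\max\{\beta^*,1/\beta^*\}$.
For every $\eta\in(0,1)$ there is a random variable $\Xi\ge0$ such that
\[
\La_k(\mu)\ge(1-\eta)Dt_k-\Xi\quad\text{for all }k\ge0,\qquad
\E[\Xi]\le C\big(\log^5(2+1/D)+DB\big),
\]
where $C$ depends only on $\eta$ and on an upper bound for $\ep$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-up}]
Bounding the maximum by a sum gives
\[
\e^{\ell_k(\mu)}\le\e^{-p_k}\,\e^{\theta_k\Vert Z_k\Vert_\infty}
\sum_{g\in\cG_k}\Big(\prod_{t=1}^{s_k}\e^{g(X_t)-\psi_g(\mu)}\Big)^{\theta_k}.
\]
By \eqref{def-test} and Jensen's inequality, each term of the sum has expectation at
most one.
The noise is independent of the rewards, so \eqref{noise} yields
$\E[\e^{\ell_k(\mu)}]\le\e^{-p_k}(k+1)^{M_k}M_k=1/2$.
The batches are independent, and hence $\E[\e^{\La_k(\mu)}]\le2^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-down}]
It suffices to take $\eta<1/3$ and prove the claim with $3\eta$ in place of $\eta$.
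The constant $C$ may change from line to line.
Put $u=\eta/(1+\ep/2)$, and let $\beta_k$ be the largest point of $\cB_k$ that does
not exceed $\beta^*$.
Then
\[
\ell_k(\mu)\ge\theta_k\sum_{t=1}^{s_k}\big(g_{\beta_k}(X_t)-\psi_{\beta_k}(\mu)\big)
-\Vert Z_k\Vert_\infty-p_k .
\]
We apply Lemma \ref{lem-mgf} at $u\theta_k$, together with \eqref{noise} and
$-\log(1-u)\le2u$.
This gives
\begin{equation}\label{onebatch}
\log\E[\e^{-u\ell_k(\mu)}]\le
-u\Big\{(1-\eta)\,\theta_k\frac{\beta_k}{\beta^*}\,Ds_k-p_k-2M_k\Big\}.
\end{equation}

Let $k_0$ be the least $k\ge1$ with $2\sqrt k\ge\log B$ and
$\theta_k\e^{-1/\sqrt k}\ge1-\eta$.
For $k\ge k_0$ the point $\beta^*$ lies within the range of the positive grid points,
so $\theta_k\beta_k/\beta^*\ge1-\eta$.
Also $\sqrt{k_0}\le\frac12\log B+C$, and therefore
$t_{k_0}\le C\e^{2\sqrt{k_0}}\le CB$.

The products $\prod_{j\le k}\e^{-u\ell_j(\mu)}/\E[\e^{-u\ell_j(\mu)}]$ form a
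nonnegative martingale with initial value one.
Let $\xi\ge0$ be the logarithm of their supremum.
Ville's maximal inequality gives $P[\xi\ge v]\le\e^{-v}$, so $\E[\xi]\le1$.
Summing \eqref{onebatch}, we find for all $k$ that
\begin{equation}\label{allbatches}
\La_k(\mu)\ge(1-2\eta)Dt_k-Dt_{k_0}-R_k-\xi/u,\qquad
R_k=\sum_{j\le k}(p_j+2M_j).
\end{equation}

For $k\ge1$ we have $R_k\le Ck^{5/2}\le C\log^5t_k$, because $t_k\ge\e^{\sqrt k}$.
Since $\log t_k\le\log(2+1/D)+\log(1+Dt_k)$, it follows that
\[
R_k\le C\log^5(2+1/D)+\eta Dt_k .
\]
Substituting this in \eqref{allbatches} proves the claim with
$\Xi=Dt_{k_0}+C\log^5(2+1/D)+\xi/u$.
\end{proof}

For Theorems \ref{thm-general} and \ref{thm-bai} a qualitative bound is enough.

\begin{lemma}\label{lem-fluct}
Suppose that $M_k=O(k)$, and let
$V_k=p_k+\max_{g\in\cG_k}|S_k(g)-s_k\E_F[g]|$.
For every $\eta>0$ the sum $\sum_k(V_k-\eta s_k)_+$ is square integrable.
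\end{lemma}

\begin{proof}
By Hoeffding's inequality a centered sum of $s_k$ independent variables in $[0,\ep]$
has sixth moment $O(s_k^3)$.
Both $p_k^6$ and $\E[\Vert Z_k\Vert_\infty^6]$ grow at most polynomially in $k$.
Hence $\E[V_k^6]=O(ks_k^3)$.
Since $(V_k-\eta s_k)_+\le V_k^3/(\eta s_k)^2$, the $k$-th term has $L^2$ norm
$O(\sqrt{k/s_k})$, and these norms are summable.
\end{proof}

\section{Concluding Remarks}\label{sec-conclusion}
For the models studied here, pure differential privacy changes the asymptotic theory
of bandits in one way only: $D(F\Vert G)$ is replaced by $d_\ep(F,G)$.
For rewards bounded from above, this amounts to truncating the rewards in the dual
form of $\dinf$.
Our batch sizes and grids were chosen to keep the proofs short, and the constant $C$
in Theorem \ref{thm-upper} is large for small $\eta$.
We have not determined the second-order term of the regret, and we have not treated
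local or approximate privacy.

\appendix
\section{Change of Measure under Privacy and Proof of Theorem \ref{thm-lower}}
\label{app-lower}
The following lemma is a form of the change of measure in \cite{azize25,jourdan} that
holds for arbitrary distributions.

\begin{lemma}\label{lem-change}
Let $P$ and $Q$ be the laws of the first $n$ choices of an $\ep$-private policy on
the instances $(F_j)_j$ and $(G_j)_j$.
For every event $A$ determined by these choices,
\[
P(A)\log\frac1{Q(A)}-\log2\le D(P\Vert Q)\le\sum_{j=1}^K\E_P[T_j(n)]\,d_\ep(F_j,G_j).
\]
\end{lemma}

\begin{proof}
The first inequality is the data processing inequality for the indicator of $A$.
For the second, take any $H_j$ with $D(H_j\Vert G_j)<\infty$.
Let $\gamma_j(\rd r,\rd r')=H_j(\rd r')\kappa_j(\rd r\mid r')$ be a coupling of $F_j$
and $H_j$ under which $r\ne r'$ has probability $\TV(F_j,H_j)$.
Define two laws of $(a,r,r')$ by
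\[
\tilde P=\pi(a\mid r)\prod_{t=1}^n\gamma_{a_t}(\rd r_t,\rd r_t'),\qquad
\tilde Q=\pi(a\mid r')\prod_{t=1}^nG_{a_t}(\rd r_t')\,\kappa_{a_t}(\rd r_t\mid r_t').
\]
Under $\tilde P$ the policy runs on $(F_j)_j$ and sees $r$.
Under $\tilde Q$ it runs on $(G_j)_j$ and sees $r'$.
So the marginal laws of $a$ are $P$ and $Q$.
Applying \eqref{def-dp} once for each coordinate in which $r$ and $r'$ differ, we get
\[
\log\frac{\rd\tilde P}{\rd\tilde Q}\le\sum_{t=1}^n
\Big(\ep\,1_{r_t\ne r_t'}+\log\frac{\rd H_{a_t}}{\rd G_{a_t}}(r_t')\Big).
\]
Under $\tilde P$, given the past and $a_t=j$, the pair $(r_t,r_t')$ has law
$\gamma_j$.
The $t$-th term then has conditional mean $\ep\TV(F_j,H_j)+D(H_j\Vert G_j)$.
We take expectations, use $D(P\Vert Q)\le D(\tilde P\Vert\tilde Q)$, and minimize
over the $H_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Replace $F_i$ by any $G\in\cF$ with $\E(G)>\mu^*$, and let $A=\{T_i(n)\le n/2\}$.
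Arm $i$ is suboptimal in the original instance and is the only optimal arm in the new
one.
Consistency and Markov's inequality give $P(A)\to1$ and $Q(A)\le n^{-1+o(1)}$.
By Lemma \ref{lem-change}, $\E[T_i(n)]\,d_\ep(F_i,G)\ge(1-o(1))\log n$.
It remains to take the infimum over $G$.
\end{proof}

\section{Proof of Theorem \ref{thm-upper}}\label{app-regret}
The two lemmas below hold for any lists of tests.

\begin{lemma}\label{lem-private}
Any strategy that pulls whole batches, and whose choices depend on the rewards only
through the vectors $S_{i,k}$ of completed batches, is $\ep$-private.
\end{lemma}

\begin{proof}
Let $r$ and $r'$ differ only in round $t\le n$, and extend them identically beyond
round $n$.
The first $n$ choices are a function of the first $n$ released vectors, or of all of
them if the strategy stops sooner.
Given the earlier vectors, the arm and the rounds of the next batch are determined.
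Hence the joint density of the vectors is a product with one factor for each batch,
and at any point at most one factor involves round $t$.
Changing $r_t$ shifts the center of that factor by at most $\ep$ in
$\Vert\cdot\Vert_\infty$, because the tests take values in $[0,\ep]$.
So the factor changes by a ratio of at most $\e^\ep$.
Integrating over the vectors that lead to $a$ gives \eqref{def-dp}.
\end{proof}

\begin{lemma}\label{lem-regret}
Let $\mu\le\mu^*$ and $\mu<\bar\mu$.
Suppose that $\La_{i,k}(\mu)\ge\kappa t_k-\Xi$ for all $k\ge0$, with a constant
$\kappa>0$ and a random variable $\Xi\ge0$.
Then under Algorithm \ref{alg}, for all $\eta>0$ and $n\ge1$,
\[
\E[T_i(n)]\le(1+\eta)\Big(\frac{\log n+\E[\Xi]}\kappa+2\Big)+C_\eta .
\]
\end{lemma}

\begin{proof}
Let $b$ be an optimal arm and put $W=\sum_{k\ge0}\e^{\La_{b,k}(\mu)}$.
By Theorem \ref{thm-up}, $\E[W]\le2$.
Each $\La_{j,k}$ is nondecreasing and left-continuous.
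Thus, at a decision in round $m$, we have $U_j\ge\mu$ if and only if
$\La_{j,k_j}(\mu)\le\log m$.

Suppose that $T_i(n)>0$, and that the last batch of arm $i$ begun by round $n$ is its
batch $k+1$, begun in round $m$.
Then $T_i(n)\le t_{k+1}$ and $t_k<m\le n$.
If $U_b<\mu$ in round $m$, then $m<\e^{\La_{b,k_b}(\mu)}\le W$, so $t_k<W$.
Otherwise $U_i\ge U_b\ge\mu$, so $\La_{i,k}(\mu)\le\log n$ and
$t_k\le(\log n+\Xi)/\kappa$.
In both cases $t_k\le W+(\log n+\Xi)/\kappa$, and \eqref{overshoot} finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-upper}]
Privacy is Lemma \ref{lem-private}.
Apply Lemma \ref{lem-regret} with $\mu=\mu^*$, with $\kappa=(1-\eta)D_i$, and with
the variable $\Xi$ of Theorem \ref{thm-down}.
After a change of $\eta$ this is the stated bound, since $B_i\ge1$ absorbs the
additive constants.
If $\mu^*=1$, the same argument with any $\mu\in(\mu_i,1)$ gives
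$\E[T_i(n)]=O(\log n)$.
So the policy is consistent on $\cA$.
The limit now follows from the bound and Theorem \ref{thm-lower}.
\end{proof}

\section{Proof of Theorem \ref{thm-general}}\label{app-general}
We first show that a clamped likelihood ratio gives equality in \eqref{weak}.
Let $r=\rd F/\rd G$, with $r=\infty$ on the part of $F$ that is singular to $G$.
For $\alpha>0$ put
\begin{equation}\label{clamp}
g=\min\{\max\{\log(r/\alpha),0\},\ep\}.
\end{equation}
The quantity $\alpha\E_G[\e^g]$ is continuous in $\alpha$, tends to $0$ as
$\alpha\downarrow0$, and is at least one at $\alpha=1$.
Choose $\alpha$ so that it equals one, and put $\rd H=\alpha\e^g\rd G$.
Then $F\ge H$ on $\{g=\ep\}$, $F\le H$ on $\{g=0\}$, and $F=H$ elsewhere.
Hence $\E_F[g]-\E_H[g]=\ep\TV(F,H)$, while
$D(H\Vert G)=\E_H[g]-\log\E_G[\e^g]$.
Together with \eqref{weak} this proves
\begin{equation}\label{pair}
d_\ep(F,G)=\max_{0\le g\le\ep}\{\E_F[g]-\log\E_G[\e^g]\}.
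\end{equation}
It also shows that the infimum in \eqref{def-d} is attained, so $d_\ep(F,G)>0$ for
$F\ne G$.
By \eqref{pair}, $d_\ep(F,\cdot)$ is continuous in total variation.

Now let $\psi_g(\mu)=\sup\{\log\E_G[\e^g]:G\in\cF,\ \E(G)\ge\mu\}$.
We claim that there are tests $g_1,g_2,\dots$ such that, whenever $F\in\cF$ and
$\E(F)<\mu<\bar\mu$,
\begin{equation}\label{claim}
\sup_j\{\E_F[g_j]-\psi_{g_j}(\mu)\}=D_\ep(F,\mu;\cF)>0 .
\end{equation}
The inequality ``$\le$'' always holds by \eqref{weak}.
For the rest of \eqref{claim} it suffices to find $G\in\cF$ with $\E(G)\ge\mu$ such
that the supremum is at least $d_\ep(F,G)$.
Indeed, such a $G$ differs from $F$, and it is a total variation limit of members of
$\cF$ with mean above $\mu$.
In case (a) we increase its parameter, and in case (b) we mix it with a member of
mean above $\mu$.

\medskip\noindent{\it Case} (a).
Let $G_\mu$ be the member with mean $\mu$.
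Enumerate the functions $x\mapsto\min\{\max\{v(c-x),0\},\ep\}$ with rational $v>0$
and $c$.
They are nonincreasing and the family is stochastically increasing.
So $\psi_g(\mu)=\log\E_{G_\mu}[\e^g]$ on the range of the means, and $\psi_g$ is
continuous.
The function $\log(\rd F/\rd G_\mu)$ is affine and decreasing, so the maximizer
\eqref{clamp} has the above form with real $v$ and $c$.
By dominated convergence the supremum in \eqref{claim} is at least
$d_\ep(F,G_\mu)$.

\medskip\noindent{\it Case} (b).
Let $(g_j)$ be dense, for locally uniform convergence, among the continuous functions
from $\bbR$ to $[0,\ep]$.
The sets $\cF_\mu=\{G\in\cF:\E(G)\ge\mu\}$ are convex and compact, and $\cF_\mu$ is
the intersection of the $\cF_{\mu'}$ with $\mu'<\mu$.
Hence $\psi_g$ is left-continuous.
In \eqref{pair} we may take the supremum over continuous $g$ only, since these are
dense in $L^1(F+G)$.
The expression in \eqref{pair} is concave and uniformly continuous in $g$ for the
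supremum norm, and it is convex and weakly continuous in $G$.
As $\cF_\mu$ is compact, Sion's minimax theorem \cite{sion} gives
\[
\sup_{g\text{ continuous}}\{\E_F[g]-\psi_g(\mu)\}=\min_{G\in\cF_\mu}d_\ep(F,G).
\]
Since $\cF$ is tight, the left side is unchanged when $g$ is restricted to the
sequence $(g_j)$.
This proves \eqref{claim}.

\medskip
Take $\cG_k=(g_1,\dots,g_k)$.
Let $\mu_i<\mu\le\mu^*$ with $\mu<\bar\mu$, put $D=D_\ep(F_i,\mu;\cF)$, and fix
$\eta<D/3$.
By \eqref{claim} some $g_j$ satisfies $\E_{F_i}[g_j]-\psi_{g_j}(\mu)\ge D-\eta$.
Therefore $\ell_{i,k}(\mu)\ge(D-2\eta)s_k-V_k$ for all large $k$.
For the remaining $k$ we have $\ell_{i,k}(\mu)\ge-\ep s_k-V_k$.
By Lemma \ref{lem-fluct} there is an integrable $\Xi\ge0$ with
$\La_{i,k}(\mu)\ge(D-3\eta)t_k-\Xi$ for all $k$.
Lemma \ref{lem-regret} now gives $\limsup_n\E[T_i(n)]/\log n\le1/D$.
This proves consistency, and with $\mu=\mu^*$ it proves the upper bound.
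Theorem \ref{thm-lower} and Lemma \ref{lem-private} complete the proof.
\qed

\section{Proof of Theorem \ref{thm-bai}}\label{app-bai}
The function $\lmax(F,\cdot)$ takes values in $[0,\ep]$ on $(-\infty,1]$, and it is a
supremum of continuous, convex, nondecreasing functions.
It is therefore continuous, including at $1$.
By Theorem \ref{thm-dual}, $L_a^+(x)>0$ exactly when $x>\mu_a$, and $L_a^-(x)>0$
exactly when $x<\mu_a$.
Hence $\Gamma^*>0$.
As a minimum of linear functions with nonnegative coefficients, $\Gamma$ is
nonnegative, monotone, homogeneous and superadditive.

\medskip\noindent{\it Lower bound.}
We may assume that $\E[\tau]<\infty$.
Fix $a\ne b$ and $x\in(0,1)$, and choose $G_a,G_b\in\cA_0$ with
$\E(G_b)<x<\E(G_a)$.
Mix each remaining arm with a small mass $\rho_j$ at $0$, chosen so that the new
instance has a unique optimal arm.
That arm is not $b$, and $d_\ep(F_j,G_j)\le-\log(1-\rho_j)$ for the remaining arms.

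We treat the choices made after stopping as pulls of arms with a fixed reward.
Apply Lemma \ref{lem-change} to the event that $b$ has been recommended by round $n$,
and let $n\to\infty$ and $\rho_j\to0$.
Optimizing over $G_a$ and $G_b$ by Theorem \ref{thm-dual} gives
\[
\E[T_a(\tau)]L_a^+(x)+\E[T_b(\tau)]L_b^-(x)\ge(1-\delta)\log(1/\delta)-\log2 .
\]
By continuity this holds for all $x\in[0,1]$.
The minimum of the left side over $a$ and $x$ is at most $\E[\tau]\Gamma^*$, which
proves the lower bound.

\medskip\noindent{\it The strategy.}
Each batch releases the sums of both $g_\beta(X)$ and $g_\beta(1-X)$ for
$\beta\in\cB_k$, in one vector of length $M_k=8k+4$.
From the first half we form $\La^+_{a,k}(x)$ as in Algorithm \ref{alg}, with this
value of $M_k$ in $p_k$.
From the second half we form $\La^-_{a,k}(x)$ in the same way, with $\psi_\beta(1-x)$
in place of $\psi_\beta(x)$.
Below, $T_a$ and $\La_a^\pm$ denote current values.

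The sampling rule is the tracking rule of \cite{gk}, applied to batches.
We play one batch of every arm and then repeat the following for $m=1,2,\dots$.
\begin{enumerate}
\item Choose $w(m)$ in the simplex to maximize
\[
\hat\Gamma(w)=\max_c\min_{a\ne c}\min_{x\in[0,1]}
\{w_a\La_a^+(x)/T_a+w_c\La_c^-(x)/T_c\}.
\]
\item Play batches of each arm $a$ until $T_a\ge\sqrt m+\sum_{j\le m}w_a(j)$.
\item If some arm $c$ satisfies
$\min_{a\ne c}\min_{x\in[0,1]}\{\La_a^+(x)+\La_c^-(x)\}\ge\log(4K/\delta)$, stop and
recommend the first such arm.
\end{enumerate}
This strategy is $\ep$-private by Lemma \ref{lem-private}.

\medskip\noindent{\it Correctness.}
If $c\ne b$ is recommended, we take $a=b$ and $x=\mu_b$ in step 3 and obtain
\[
\Big(\sum_k\e^{\La^+_{b,k}(\mu_b)}\Big)\Big(\sum_k\e^{\La^-_{c,k}(\mu_b)}\Big)
\ge\frac{4K}\delta .
\]
The two factors are independent.
The proof of Theorem \ref{thm-up} applies to both, since $\mu_c\le\mu_b$, and shows
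that each has mean at most $2$.
By Markov's inequality the event has probability at most $\delta/K$.
A union bound over $c$ shows that the strategy is $\delta$-correct.

\medskip\noindent{\it Sample complexity.}
Fix $\eta<\min\{1/2,\Gamma^*/6\}$.
The functions $L_{a,k}(x)=\max_{\beta\in\cB_k}L(\beta;F_a,x)$ are monotone and
converge pointwise to the continuous function $L_a^+$.
Hence they converge uniformly on $[0,1]$.
The contribution of batch $k$ to $\La_a^+(x)$ differs from $\theta_ks_kL_{a,k}(x)$ by
at most $V_k$, for all $x$.
The same holds for $\La_a^-$.
By Lemma \ref{lem-fluct} there is thus a square integrable $\Xi\ge1$, which does not
depend on $\delta$, such that
\begin{equation}\label{uniform}
|\La^\pm_{a,k}(x)-t_kL_a^\pm(x)|\le\eta t_k+\Xi\qquad\text{for all $a$, $k$ and $x$}.
\end{equation}

Put $m_0=\lceil(\Xi/\eta)^2\rceil$, so that $\E[m_0]<\infty$.
At the start of a stage $m>m_0$ we have $T_a\ge\sqrt{m-1}\ge\Xi/\eta$.
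So every ratio $\La_a^\pm/T_a$ is within $2\eta$ of $L_a^\pm$.
If these ratios are replaced by $L_a^\pm$ in $\hat\Gamma$, each term with $c\ne b$
vanishes, as is seen from $a=b$ and $x=\mu_b$.
What remains is $\Gamma$.
Therefore $|\hat\Gamma-\Gamma|\le2\eta$ on the simplex, and
$\Gamma(w(m))\ge\Gamma^*-4\eta$.

By superadditivity, at the end of a stage $m\ge m_0$,
\[
\Gamma(T_1,\dots,T_K)\ge(m-m_0)(\Gamma^*-4\eta).
\]
By \eqref{overshoot}, the total number of pulls at that time is at most
$(1+2\eta)m+C$, where $C$ depends on $\eta$ and $K$.
Using \eqref{uniform} again, the statistic of step 3 for $c=b$ is at least
\[
m(\Gamma^*-6\eta)-m_0\Gamma^*-2\Xi-C .
\]
So the strategy stops no later than stage
\[
m_0+\Big\lceil\frac{\log(4K/\delta)+m_0\Gamma^*+2\Xi+C}{\Gamma^*-6\eta}\Big\rceil .
\]
Taking expectations gives
$\limsup_{\delta\to0}\E[\tau]/\log(1/\delta)\le(1+2\eta)/(\Gamma^*-6\eta)$.
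We finish by letting $\eta\downarrow0$.
\qed

\begin{thebibliography}{99}\small
\bibitem{ajg} S.~Agrawal, S.~Juneja and P.~Glynn.
Optimal $\delta$-correct best-arm selection for heavy-tailed distributions.
\emph{ALT}, 2020.
\bibitem{ajk} S.~Agrawal, S.~Juneja and W.~M.~Koolen.
Regret minimization in heavy-tailed bandits. \emph{COLT}, 2021.
\bibitem{evalues} \emph{Asymptotically optimal regret in stochastic bandits via
log-optimal asymptotic e-values}. arXiv:2612.15875, 2026.
\bibitem{azize22} A.~Azize and D.~Basu.
When privacy meets partial information: a refined analysis of differentially private
bandits. \emph{NeurIPS}, 2022.
\bibitem{azize23} A.~Azize, M.~Jourdan, A.~Al Marjani and D.~Basu.
On the complexity of differentially private best-arm identification with fixed
confidence. \emph{NeurIPS}, 2023.
\bibitem{azize25} A.~Azize, Y.~Wu, J.~Honda, F.~Orabona, S.~Ito and D.~Basu.
Optimal regret of Bernoulli bandits under global differential privacy.
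\emph{NeurIPS}, 2025.
\bibitem{burnetas} A.~N.~Burnetas and M.~N.~Katehakis.
Optimal adaptive policies for sequential allocation problems.
\emph{Adv. Appl. Math.}, 17:122--142, 1996.
\bibitem{canonne} C.~L.~Canonne, G.~Kamath, A.~McMillan, A.~Smith and J.~Ullman.
The structure of optimal private tests for simple hypotheses. \emph{STOC}, 2019.
\bibitem{cappe} O.~Capp\'e, A.~Garivier, O.-A.~Maillard, R.~Munos and G.~Stoltz.
Kullback--Leibler upper confidence bounds for optimal sequential allocation.
\emph{Ann. Statist.}, 41:1516--1541, 2013.
\bibitem{csillag} D.~Csillag and D.~Mesquita.
Differentially private e-values. Preprint, 2025.
\bibitem{dwork} C.~Dwork, F.~McSherry, K.~Nissim and A.~Smith.
Calibrating noise to sensitivity in private data analysis. \emph{TCC}, 2006.
\bibitem{gk} A.~Garivier and E.~Kaufmann.
Optimal best arm identification with fixed confidence. \emph{COLT}, 2016.
\bibitem{hardt} M.~Hardt and K.~Talwar.
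On the geometry of differential privacy. \emph{STOC}, 2010.
\bibitem{ht10} J.~Honda and A.~Takemura.
An asymptotically optimal bandit algorithm for bounded support models.
\emph{COLT}, 2010.
\bibitem{ht12} J.~Honda and A.~Takemura.
Finite-time regret bound of a bandit algorithm for the semi-bounded support model.
arXiv preprint, 2012.
\bibitem{hu} B.~Hu and N.~Hegde.
Near-optimal Thompson sampling-based algorithms for differentially private stochastic
bandits. \emph{UAI}, 2022.
\bibitem{huber} P.~J.~Huber.
A robust version of the probability ratio test.
\emph{Ann. Math. Statist.}, 36:1753--1758, 1965.
\bibitem{jacobsen} B.~Jacobsen et al.
Optimal rates for differentially private hypothesis testing with e-values.
Preprint, 2026.
\bibitem{jourdan} M.~Jourdan and A.~Azize.
Optimal best arm identification under differential privacy. \emph{NeurIPS}, 2025.
\bibitem{lai} T.~L.~Lai and H.~Robbins.
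Asymptotically efficient adaptive allocation rules.
\emph{Adv. Appl. Math.}, 6:4--22, 1985.
\bibitem{mishra} N.~Mishra and A.~Thakurta.
(Nearly) optimal differentially private stochastic multi-arm bandits.
\emph{UAI}, 2015.
\bibitem{panda} S.~Panda and S.~Agrawal.
Regret tail characterization of optimal bandit algorithms with generic rewards.
arXiv:2604.14876, 2026.
\bibitem{sajed} T.~Sajed and O.~Sheffet.
An optimal private stochastic-MAB algorithm based on an optimal private stopping
rule. \emph{ICML}, 2019.
\bibitem{shariff} R.~Shariff and O.~Sheffet.
Differentially private contextual linear bandits. \emph{NeurIPS}, 2018.
\bibitem{sion} M.~Sion.
On general minimax theorems. \emph{Pacific J. Math.}, 8:171--176, 1958.
\bibitem{steinke} T.~Steinke and J.~Ullman.
Between pure and approximate differential privacy.
\emph{J. Privacy and Confidentiality}, 7(2), 2016.
\bibitem{tao} Y.~Tao, Y.~Wu, P.~Zhao and D.~Wang.
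Optimal rates of (locally) differentially private heavy-tailed multi-armed bandits.
\emph{AISTATS}, 2022.
\end{thebibliography}

\end{document}
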